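\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{On the throughput of large Gaussian networks with quantizing relays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the total throughput of $n$ randomly placed wireless nodes with
path loss exponent $\alpha$ and random channel phases. Hierarchical
cooperation attains the right power of $n$ in dense networks, and in
extended networks with $\alpha<3$, but it loses a factor
$2^{\Theta(\sqrt{\log n})}$. We show that this loss is not inherent.

A dense network with $\alpha>2$ supports a throughput of order
$n/(\log n)^{1+2/\alpha}$, even if the gains never change and the encoders
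do not know the phases. The reason is that a coarse quantizer adds only a
vanishing fraction to the traffic at each level of cooperation.

As a corollary, the throughput of an extended network with $2<\alpha<3$ has
exact order $n^{2-\alpha/2}$. When the phases fade and the encoders know
them, the throughput of a dense network has exact order $n\log n$.
\end{abstract}

\section{Introduction}

Gupta and Kumar \cite{GK} asked how much traffic $n$ wireless nodes can
carry, and showed that multihop routing is limited to order $\sqrt n$.
\"Ozg\"ur, L\'ev\^eque and Tse \cite{OLT} found that hierarchical
cooperation does far better when the channel phases are random. For every
$\epsilon>0$ they placed the throughput of a dense network between
$n^{1-\epsilon}$ and $O(n\log n)$. They placed that of an extended network
with $2\le\alpha\le3$ within a factor $n^{\epsilon}$ of $n^{2-\alpha/2}$.

What $n^\epsilon$ hides has remained open. Every level of the hierarchy
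multiplies the traffic by a constant, and the best number of levels gives
$n\,2^{-\Theta(\sqrt{\log n})}$ in the dense case \cite{GXS,Xie}. The
variants in \cite{NGS,OL,HC} also lose more than any power of $\log n$. We
know of no better bound for fixed gains, or for encoders ignorant of the
phases. If the phases fade and the encoders know them, ergodic interference
alignment \cite{NGJV} gives order $n$, which is still a factor $\log n$
below the upper bound \cite{Nie}.

\subsection{Our results}

We determine the throughput of dense networks up to a polylogarithmic
factor, with no help from fading or from phase knowledge at the encoders
(Theorem~\ref{thm:main}). The same scheme gives the exact order for extended
networks with $2<\alpha<3$ (Corollary~\ref{cor:ext}). We then close the
logarithmic gap for dense networks with known fading
(Theorem~\ref{thm:csit}).

A related idea appears in Anand and Kumar \cite{AK}, who treat a
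single source and destination. A noisy reception can be traded for a
quantized superposition of the inputs, at a price that does not depend on
the channel gains. We arrange for a similar price to be about $1/\log n$ bits per
sample, so that it can be paid at each of about $\log n$ levels.

\section{Preliminaries}

\subsection{Model}

The nodes $1,\dots,n$ are placed independently and uniformly in the unit
square. Node $v$ receives
\[
 y_v=\sum_{u\ne v}h_{vu}x_u+z_v,\qquad
 h_{vu}=r_{vu}^{-\alpha/2}e^{\imath\theta_{vu}} .
\]
Here $r_{vu}$ is the distance from $u$ to $v$, $\alpha\ge2$ is fixed, the
noises are i.i.d.\ $\CN(0,1)$, and the phases are independent and uniform.
In the \emph{static} model the phases are drawn once. In the \emph{fading}
model they are drawn afresh in every slot. All nodes know the positions, and
a node may use all the gains when it decodes.

Each node has average power $P\le1$. The \emph{dense} network has $P=1$. The
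\emph{extended} network has area $n$ and unit power, which after rescaling
means $P=n^{-\alpha/2}$.

Fix a permutation $\pi$ without fixed points. Node $u$ has a message for
$\pi(u)$. The \emph{throughput} $T$ is $n$ times the supremum of the rates
achievable by all these pairs at once.

Logarithms are to base 2, and $c,C$ are positive constants that depend only
on $\alpha$. Statements \emph{with high probability} refer to the positions
and, in the static model, to the phases, as $n\to\infty$. Block lengths tend
to infinity for fixed $n$, so we ignore their rounding.

\subsection{Constructing the cells}

A \emph{cell of level $j$} is a dyadic square of side $2^{-j}$. Two cells
\emph{touch} if their closures meet. Let $k$ be the largest integer with
$n4^{-k}\ge48\ln n$, and put
\[
 m=\lceil n4^{-k}/2\rceil,\qquad N_j=m4^{k-j}.
\]
Then $k$ and $m$ have order $\log n$, and $n4^{-j}/2\le N_j\le n4^{-j}$.
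Write $H_{BA}$ for the matrix of gains from the nodes in $A$ to those in
$B$, and $\|\cdot\|$ for the operator norm. We need three properties.
\begin{enumerate}
\item[(P1)] Every cell of level $j\le k$ has between $N_j$ and $4N_j$ nodes.
\item[(P2)] All distances between nodes are at least $n^{-2}$.
\item[(P3)] If cells $A,B$ of level $j\le k$ do not touch, then
\[
 \|H_{BA}\|^2\le324\,N_j\operatorname{dist}(A,B)^{-\alpha}.
\]
\end{enumerate}
Chernoff's bound at level $k$ gives (P1) with high probability, and a union
bound over pairs gives (P2).

For (P3), fix positions satisfying (P1) and let
$w=\operatorname{dist}(A,B)^{-\alpha/2}$. The two unit spheres have
$\frac14$-nets with at most $9^{8N_j}$ points each, and $\|H_{BA}\|$ is at
most twice the maximum of $\operatorname{Re}y^\dagger H_{BA}x$ over the
nets. By Hoeffding's inequality, each such form exceeds $9w\sqrt{N_j}$ with
probability at most $e^{-81N_j/2}$. So one pair of cells fails with
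probability at most $e^{-N_j}\le n^{-24}$. There are at most $n^2$ pairs,
and (P3) fails with probability at most $n^{-22}$.

From now on we assume (P1) and (P2), and in the static model also (P3).

\subsection{Cut-set bounds}\label{sec:cut}

The bounds here allow all nodes to know the phases. Let $H$ be the gain
matrix across a cut. By the cut-set bound, as used in \cite{OLT}, the sum of
the rates crossing the cut is at most
\begin{equation}\label{eq:cut}
 \sup_Q\ \E\log\det(I+HQH^\dagger).
\end{equation}
The input covariance $Q$ may depend on the phases and satisfies
$\E Q_{uu}\le P$. In the static model there is no expectation.

\subsubsection{Dense networks}
By (P2), $(HQH^\dagger)_{vv}\le n^{2\alpha+1}\tr Q$, so
\begin{equation}\label{eq:one}
 \E(HQH^\dagger)_{vv}\le n^{2\alpha+2}.
\end{equation}
Cutting off a single destination gives the known bound \cite{OLT}
\begin{equation}\label{eq:updense}
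 T\le Cn\log n .
\end{equation}

\subsubsection{Extended networks}
Let $2<\alpha<3$. We need a bound with no factor $n^\epsilon$. Cut the
square along its vertical midline. The number of messages going from left to
right has mean $n/4$ and variance $O(n)$, so it exceeds $n/5$ with high
probability.

First remove the receivers in the column of level-$k$ cells next to the
midline. There are at most $4m2^k$ of them. By Fischer's inequality and
\eqref{eq:one}, they contribute at most $C\sqrt n(\log n)^{3/2}$ to
\eqref{eq:cut}. Let $H$ now denote the remaining matrix. If (P3) fails with
probability $\varepsilon>0$, then by Hadamard's and Jensen's inequalities
this event contributes at most
$n\varepsilon\log(1+n^{2\alpha+2}/\varepsilon)=o(1)$. When (P3) holds we
use $\ln\det(I+HQH^\dagger)\le\tr HQH^\dagger$.

Assign each remaining link to the first level $j\le k$ at which the cells of
its ends do not touch. This splits $H$ as $\sum_jH^{(j)}$. The parents of
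two such cells touch, so $H^{(j)}$ has at most 36 nonzero blocks in each
block row and column. By (P3),
\[
 \|H^{(j)}\|^2\le Cn\,2^{j(\alpha-2)}.
\]
The transmitters used by $H^{(j)}$ lie in cells of level $j-1$ next to the
midline. Their total mean power is therefore at most $Cn2^{-j}P$.
Minkowski's inequality for the Frobenius norm of $HQ^{1/2}$ gives
\[
 \big(\E[\mathbf 1_{\rm(P3)}\tr HQH^\dagger]\big)^{1/2}
 \le Cn\sqrt P\sum_{j}2^{j(\alpha-3)/2}.
\]
The series converges. With $P=n^{-\alpha/2}$ we obtain
\begin{equation}\label{eq:upext}
 T\le Cn^2P+C\sqrt n(\log n)^{3/2}\le Cn^{2-\alpha/2}.
\end{equation}

\section{Vanishing overhead of coarse quantization}\label{sec:quant}

In \cite{AK}, the cost of passing from a Gaussian channel to a discrete
superposition is bounded by the capacity of an auxiliary channel. Its input
is the rounding error and its noise is the receiver noise, so the gains play
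no part. The accounting here is similar, with the two roles exchanged. Our
quantization error is much larger than the noise. The auxiliary channel then
has the noise as its input, and its capacity is close to zero.

The coding method below is known. It is compression with joint decoding
\cite{SSPS}, a case of noisy network coding \cite{LKEC}, which extends the
scheme of \cite{ADT}. Quantizing above the noise level was used in
\cite{KOE} to limit the loss in layered networks with one destination. We
give a full proof, since we need a guarantee for arbitrary input strings and
correlated noise.

A \emph{session} is a channel $Y=HX+Z$ with $N$ separate transmitters and
$N$ separate receivers. Its state $G=(H,K)$ is bounded, independent of the
inputs, and i.i.d.\ in time. It may be constant. Given the states, the noise
vectors are independent $\CN(0,K)$.

\begin{lem}\label{lem:session}
Let $\delta,\rho,\Gamma>0$. Suppose that $K_{vv}\le\delta$ always and for
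all $v$, and that with probability at least $1/2$,
\begin{equation}\label{eq:good}
 \min_{u,v}|H_{vu}|^2\ge\rho/N,\qquad \|H\|^2\le\Gamma\rho,\qquad K\preceq I.
\end{equation}
Put $R=\frac1{4\Gamma}\log(1+\Gamma\rho/2)$. There is a random code of
length $\tau$ in which
\begin{enumerate}
\item each transmitter maps a string of $\tau R$ bits to a word with i.i.d.\
$\CN(0,1)$ entries, and
\item each receiver maps its outputs to a label of $\tau(R+2\delta)$ bits.
\end{enumerate}
A decoder that has the labels and the states recovers all the strings. Its
error probability, averaged over the code, tends to zero as
$\tau\to\infty$, uniformly in the strings.
\end{lem}

\begin{IEEEproof}
For one letter let $X\sim\CN(0,I)$ and $\hat Y=Y+W$, where $W\sim\CN(0,I)$
is independent of everything else. Put
$I_v=I(Y_v;\hat Y_v)=h(\hat Y_v)-h(W_v)$. We write $p$ for the $\tau$-fold
product densities of this law. Fix a small $\eta>0$ and put
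$M_v=2^{\tau(I_v+\eta)}$. All transmit words are drawn independently.

We first describe the quantizer. Receiver $v$ has a list of
$2^{\tau(I_v+2\eta)}$ independent words drawn from $p(\hat y_v)$, each with
an independent uniform label. It scans the list and accepts a word with
probability
\[
 \min\{1,\ p(\hat y_v|y_v)/(M_vp(\hat y_v))\}.
\]
It reports the label of the first word accepted. Each trial succeeds with
probability $a_v/M_v$, where
\[
 a_v=\int\min\{p(\hat y_v|y_v),\,M_vp(\hat y_v)\}\,d\hat y_v\le1 .
\]
The law of large numbers gives $\E a_v\to1$. So with probability tending to
one, every $a_v\ge1/2$ and every receiver accepts a word. We work on this
event.

Given the outputs and the accepted positions, all words in the lists are
independent. The accepted word of receiver $v$ has density at most
$2p(\hat y_v|y_v)$, and its law is within total variation $1-a_v$ of
$p(\cdot|y_v)$. Every other word has density at most $2p(\hat y_v)$ once
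$M_v\ge2$.

Next we describe the decoder. For a nonempty set $U$ of transmitters and a
set $V$ of receivers, let
\[
 \iota_{UV}=\log\frac{p(\hat y|x,g)}
 {p(\hat y_V|x_{U^c},g)\prod_{v\notin V}p(\hat y_v)},
\]
and let $\tau J_{UV}$ be its mean under $p$. The decoder looks for strings,
and for list positions carrying the reported labels, such that
$\iota_{UV}\ge\tau(J_{UV}-\eta)$ for all $U,V$. The true choice passes with
probability tending to one.

Consider a candidate whose strings are wrong exactly on $U$ and whose
positions are right exactly on $V$. The density bounds above do not depend
on the accepted positions. Averaging them over the outputs and the true
words of $U$ bounds the density of the candidate, given $g$, by
\[
 2^Np(x)\,p(\hat y_V|x_{U^c},g)\prod_{v\notin V}p(\hat y_v).
\]
By Markov's inequality for $2^{\iota_{UV}}$, it passes with probability at
most $2^{N-\tau(J_{UV}-\eta)}$. Independently, each wrong position carries
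the reported label with probability $2^{-\tau(R+2\delta)}$. A union bound,
with $\eta$ small, shows that it suffices to have
\begin{equation}\label{eq:need}
 |U|R+\sum_{v\notin V}(I_v-R-2\delta)<J_{UV}.
\end{equation}

The price of quantizing is the information passed by the auxiliary channel,
\begin{equation}\label{eq:price}
 I(Z_v;Z_v+W_v|G)\le\log(1+\delta)<2\delta .
\end{equation}
Indeed, write $F=I(X_U;\hat Y_V|X_{U^c},G)$. Then
\begin{align*}
 J_{UV}&=F+\sum_{v\notin V}h(\hat Y_v)-h(\hat Y_{V^c}|\hat Y_V,X,G)\\
 &\ge F+\sum_{v\notin V}\big(I_v-I(Z_v;Z_v+W_v|G)\big).
\end{align*}

It remains to bound $F$. Under \eqref{eq:good}, the eigenvalues of
$H_{VU}H_{VU}^\dagger$ lie in $[0,\Gamma\rho]$ and sum to at least
$\rho|U||V|/N$. The covariance of $Z+W$ is at most $2I$. By concavity of the
logarithm,
\[
 \log\det\big(I+\tfrac12H_{VU}H_{VU}^\dagger\big)
 \ge\frac{|U||V|}{\Gamma N}\log(1+\Gamma\rho/2).
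\]
Hence $F\ge2R|U||V|/N$. Finally,
\[
 |U|\le|U||V|/N+(N-|V|).
\]
These bounds give \eqref{eq:need}. The inequality is strict because of the
factor 2 in the bound on $F$ if $V\ne\emptyset$, and because of
\eqref{eq:price} if $V=\emptyset$.
\end{IEEEproof}

Thus a session inflates the total number of bits by the factor
$1+2\delta/R$. Receiver $v$ needs to know only the law of its own output.

\section{Cooperation with a polylogarithmic loss}

\subsection{Reduction to exchanges}

A \emph{team} of a cell consists of exactly $m$ nodes from each of its
level-$k$ subcells. By (P1), four teams cover all the nodes of a cell. Fix
one team of the whole square and call its members \emph{relays}. A cell of
level $j$ has exactly $N_j$ relays.

For a cell $D$ of level 3, let $\mathbf e=(1,0)$ if $D$ is in the left half
and $\mathbf e=(-1,0)$ otherwise, and put $D'=D+\mathbf e/4$. A pair $(S,D)$
of level-3 cells is \emph{admissible} if $S$ touches neither $D$ nor $D'$.
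An \emph{exchange} from $S$ to $D$ delivers a separate string of $b$ bits
from each member of a given team of $S$ to each node of $D$.

Suppose that every admissible exchange can be done in $t\,nb$ slots, with
energy $\kappa b$ per node and vanishing error as $b\to\infty$. We claim
that
\begin{equation}\label{eq:reduce}
 T\ge c\min\{n/t,\ n^2P/\kappa\}.
\end{equation}
We use two-phase routing \cite{Val}. Given any level-3 cells $S,D$, choose a
third cell $O$ with $(S,O)$ and $(O,D)$ admissible. The map $O\mapsto O'$ is
at most two-to-one, so at most $9+18+9+9$ of the 64 cells are excluded.
Split each message from $S$ to $D$ into $N_3$ pieces of $b$ bits, one for
each relay of $O$. Four exchanges bring the pieces to $O$, and one more
delivers them. In all, $5\cdot64^2$ exchanges deliver $N_3b\ge nb/128$ bits
for every node. Adding idle slots to meet the power constraint gives
\eqref{eq:reduce}.

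\subsection{The hierarchy}

To carry out an exchange, we move the data for each destination through a
sequence of shrinking cells. This multiple-access form of the hierarchy is
from \cite{OL,Xie}. Hong and Caire \cite{HC} combined the hierarchy with
quantization and binning, and optimized its spatial reuse. The new step is
to let the reuse distance grow with the depth while the quantizer stays at
the signal level. The overheads of all the levels then have a bounded sum.

\begin{thm}\label{thm:main}
In both the static and the fading model, with high probability,
\[
 T\ge c\min\Big\{\frac{n}{(\log n)^{1+2/\alpha}},\ n^2P\Big\}
 \qquad\text{if }\alpha>2,
\]
and $T\ge c\min\{n,n^2P\}/(\log n)^3$ if $\alpha=2$. The random code that
achieves this uses the phases only for decoding.
\end{thm}

\begin{IEEEproof}
Fix an admissible pair $(S,D)$. We construct the routes, control the
interference, and then count bits, slots and energy.

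\emph{Routes.} For a node $d$ in $D$, let $D_j(d)$ be its cell of level $j$,
and put
\[
 A_j(d)=D_j(d)+4\cdot2^{-j}\mathbf e,\qquad 4\le j\le k .
\]
These cells lie in the unit square. Put $A_3(d)=S$, and let the given team
play the part of its relays.

For $4\le j\le k$, hop $j$ moves the data for $d$ from the $4N_j$ relays of
$A_{j-1}(d)$ to the $N_j$ relays of $A_j(d)$. It consists of four sessions,
each using a quarter of the transmitters. Every receiver concatenates its
four labels, and this is the string it sends in the next hop.

Let $\ell=2^{-(j-1)}$. The receivers of hop $j$ lie in the level-$(j-1)$
cell $D_{j-1}(d)+2\ell\mathbf e$. All distances between this cell and
$A_{j-1}(d)$ lie in $[\ell,12\ell]$. For $j=4$ this follows from
admissibility. For $j>4$ the two cells are in one row with one cell between
them.

\emph{Interference.} In hop $j$, color the cells of level $j-1$ by their
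coordinates modulo an integer $s\ge24$. Serve simultaneously one destination
from each cell of a given color. If $A$ is the transmitting cell of one
session, the others have the form $A+s\ell z$ with
$z\in\mathbb Z^2\setminus\{0\}$. Such a cell is at distance at least
$s\ell|z|-12\ell\ge s\ell|z|/2$ from the receiving cell. For $j=4$ there are
no other sessions.

Put $\Gamma=1296\cdot12^\alpha$ and $\rho=1$, so that the rate $R<1$ of
Lemma~\ref{lem:session} is a constant. Choose $s$ with
\begin{equation}\label{eq:s}
 \Gamma(2/s)^\alpha\sum_{0<|z|\le2^{k}}|z|^{-\alpha}\le R/k .
\end{equation}
The sum is bounded if $\alpha>2$ and is $O(k)$ if $\alpha=2$. We may
therefore take $s\le Ck^{1/\alpha}$ in the first case and $s\le Ck$ in the
second.

Let $\beta^2=(12\ell)^\alpha/N_j$ and $p_j=j^2\beta^2/R$. Transmitters
multiply their words by $\sqrt{p_j}$, and receivers multiply their outputs
by $\beta/\sqrt{p_j}$. The scaled gains of a session satisfy
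$|H_{vu}|^2\ge1/N_j$. Property (P3) at level $j-1$ gives
\[
 \|H\|^2\le\beta^2\cdot324\cdot4N_j\,\ell^{-\alpha}=\Gamma .
\]

Every session has its own independent random code. Its strings are
determined before it starts, so they are independent of all the codes then
in use. Averaged over these codes, the interference is Gaussian given the
gains, and is independent of the session's own words. By (P3) and
\eqref{eq:s}, its covariance is at most $(R/k)I$. The diagonal entries obey
this bound for all phases. The scaled thermal noise has variance $R/j^2$. So
the lemma applies in both models, with
\[
 \delta_j=R\,(1/k+1/j^2)\le1 .
\]
Each output is a centered Gaussian whose variance depends only on the
positions. The quantizers therefore do not use the phases.

\emph{Bits.} Let $b_j$ be the length of the string that a relay of $A_j(d)$
holds for $d$. Then $b_3=b$ and $b_j=4(1+2\delta_j/R)b_{j-1}$. Since
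$\sum_j\delta_j/R\le2$,
\begin{equation}\label{eq:load}
 b_j\le e^4\,4^jb,\qquad\text{and hence}\qquad N_jb_j\le Cnb .
\end{equation}

\emph{Delivery.} After hop $k$, the $m$ relays of $A_k(d)$ send their
strings to $d$ one at a time. Use the same coloring at level $k$, Gaussian
point-to-point codes, and power $(12\cdot2^{-k})^\alpha$. The received power
is at least 1, and the interference is at most 1 by \eqref{eq:s}. So rate
$1/2$ is achievable.

Node $d$ now has the labels of hop $k$. By the lemma it recovers the strings
sent in that hop, which are the labels of hop $k-1$. It continues backwards
until it has the original strings. The number of sessions does not depend on
$b$, so the error probability vanishes as $b\to\infty$.

We also declare an error, and send nothing, if a word has more than twice
its mean energy. This has vanishing probability. Averaging over the codes
then gives a deterministic code that obeys the energy bounds below.

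\emph{Slots.} Hop $j$ has $s^2$ colors, at most $4N_{j-1}$ destinations per
cell, and four sessions of length $b_{j-1}/R$ per destination. By
\eqref{eq:load} it takes at most $Cs^2nb$ slots. Delivery takes at most
$s^2\cdot4m\cdot m\cdot2b_k\le Cs^2m\,nb$ slots. Thus
\[
 t\le Cs^2(k+m)\le
 \begin{cases}C(\log n)^{1+2/\alpha},&\alpha>2,\\
 C(\log n)^3,&\alpha=2.\end{cases}
\]

\emph{Energy.} In each hop, and in delivery, a node transmits only for the
destinations of one cell. By \eqref{eq:load} it sends at most $Cnb$ symbols
there. The power in hop $j$ is $p_j\le Cj^22^{-j(\alpha-2)}/n$. Hence
\[
 \kappa\le C\sum_{j\le k}j^22^{-j(\alpha-2)}+Cn\Big(\frac{\log n}n\Big)^{\alpha/2}.
\]
This is bounded if $\alpha>2$ and is at most $C(\log n)^3$ if $\alpha=2$.
The theorem follows from \eqref{eq:reduce}.
\end{IEEEproof}

For $P=1$, the theorem and \eqref{eq:updense} determine $T$ up to a
polylogarithmic factor. For $P=n^{-\alpha/2}$ with $\alpha>2$, the minimum
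in the theorem is $n^2P$ for large $n$, and \eqref{eq:upext} matches it when
$\alpha<3$.

\begin{cor}\label{cor:ext}
Let $2<\alpha<3$. With high probability, the extended network has
\[
 cn^{2-\alpha/2}\le T\le Cn^{2-\alpha/2}.
\]
This holds in both models, whether or not the encoders know the phases.
\end{cor}

\section{Dense networks with known fading}

Ergodic alignment applied directly to the pairs gives each a constant rate
\cite{NGJV,Nie}, since a typical pair has bounded gain. We apply it instead
to whole sessions, whose array gain is a power of $n$. A fine quantizer now
suffices, because its bounded price is small compared with $\log n$.

\begin{thm}\label{thm:csit}
Let $\alpha\ge2$ and $P=1$. In the fading model, suppose that all nodes know
the current phases. Then, with high probability,
\[
 cn\log n\le T\le Cn\log n .
\]
\end{thm}

\begin{IEEEproof}
The upper bound is \eqref{eq:updense}. For the lower bound we first use the
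pairing of slots from \cite{NGJV} to suppress all links outside a chosen set
$\mathcal L$.

Divide the circle into $2q$ equal arcs, with $q\ge2$. The \emph{type} of a
slot lists the arcs containing its phases. Its \emph{complement} is obtained
by rotating the arcs of all links outside $\mathcal L$ by half a turn. Send
$\tau$ input vectors in $\tau$ slots. Then repeat each in the first unused
later slot of complementary type. The resulting pairs of gain matrices are
i.i.d., and each member has the fading law. All types are equally likely, so
$2\tau$ further slots suffice with probability tending to one.

Each receiver averages its two outputs, which leaves noise of variance
$1/2$. A link in $\mathcal L$ keeps at least half of its magnitude. Every
other link keeps a fraction $O(1/q)$. Take $q$ so large, depending on $n$,
that unit-power Gaussian words on the suppressed links produce interference
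of covariance at most $I/2$.

Now fix an admissible pair $(S,D)$. Put $j=\lfloor k/2\rfloor$ and
$N=N_j\ge\sqrt n/2$. Each of $S$ and $D$ has $L=4^{j-3}$ subcells of level
$j$, and $LN\le n$. Match the subcells of $S$ with those of $D$ in $L$
rounds, so that every pair occurs once.

In a round, every matched pair runs one session for each destination in its
subcell of $D$. The session goes from the $N$ team members in the subcell of
$S$ to the $N$ relays in the subcell of $D$. All matched pairs operate at
once at unit power, and the links between different pairs are suppressed.

The distances in a session lie in $[1/8,\sqrt2]$. By (P3) for the two paired
slots, Lemma~\ref{lem:session} applies with
\[
 \rho=2^{-\alpha/2-2}N,\qquad\Gamma=1296\cdot12^\alpha,\qquad\delta=1 .
\]
Thus $R\ge c\log n$. The rounds take at most $3L\cdot4N\cdot b/R$ slots,
which is $O(nb/\log n)$. Afterwards each relay of $D$ holds at most $CLb$
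bits for each node of its subcell.

The ordered pairs of nodes in a subcell can be divided into at most $8N$
matchings. Serve one matching from every subcell at a time, and suppress all
other links. The active links have length $O((n^{-1}\log n)^{1/4})$, so each
supports rate $c\log n$. Delivering all labels therefore takes
$O(NLb/\log n)=O(nb/\log n)$ slots. Each destination then decodes its
sessions by the lemma.

Errors and energies are handled as in Theorem~\ref{thm:main}. We obtain
$t\le C/\log n$ and $\kappa\le Cn/\log n$, and \eqref{eq:reduce} gives
$T\ge cn\log n$.
\end{IEEEproof}

\section{Concluding remarks}

For dense networks with static phases, or with fading unknown to the
encoders, we have not found the exact order. Our bounds differ by
$(\log n)^{2+2/\alpha}$ when $\alpha>2$ and by $(\log n)^4$ when $\alpha=2$.
In particular, it remains open whether a constant rate per node is possible
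there.

The proof of Theorem~\ref{thm:main} uses the phases only through (P3).
Physical propagation limits the size of networks for which independent
phases are a reasonable model \cite{FMM}. It would be useful to know when
line-of-sight gains satisfy (P3).

\end{document}
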